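\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\title{Cyclic splittings of pro-$p$ groups and quadratically hanging subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

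\begin{document}
\maketitle

\begin{abstract}
We prove the pro-$p$ version of the JSJ theorem of Rips and Sela. Two hyperbolic-hyperbolic $\Z_p$-splittings of a finitely generated freely indecomposable pro-$p$ group come from one quadratically hanging subgroup, and every flexible vertex of a cyclic JSJ decomposition of a finitely generated pro-$p$ group is quadratically hanging. There is no restriction on the prime or on torsion.
\end{abstract}

\section{Introduction}

Rips and Sela \cite{RS} encoded all the $\Z$-splittings of a one-ended finitely presented group in a single graph of groups, its JSJ decomposition. The heart of their theorem is that splittings which cross each other come from curves on a $2$-orbifold, whose fundamental group is a vertex group. Other proofs and extensions are given in \cite{DS,FP,GL}.

The pro-$p$ theory was begun by Berdugo and Zalesskii \cite{BZ}. A \emph{$\Z_p$-splitting} of a pro-$p$ group $G$ is a non-fictitious amalgamated free pro-$p$ product, or a proper pro-$p$ HNN-extension, with edge group $\Z_p$. Two of them, with standard pro-$p$ trees $T_1,T_2$ and edge groups $C_1,C_2$, are \emph{hyperbolic-hyperbolic} if $C_1$ fixes no vertex of $T_2$ and $C_2$ fixes no vertex of $T_1$. For $G$ finitely generated and freely indecomposable, each of these two conditions implies the other \cite[Theorem 1.2]{BZ}. For $p>2$, such a pair with $N_G(C_1)$ non-cyclic forces $G\cong\Z_p\times\Z_p$ \cite[Theorem 1.4]{BZ}, and there is a related result for $p=2$. The structure of $G$ in the general case, which is that of hyperbolic surfaces, was not determined.

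Since then Zalesskii \cite{Z} has shown that finitely generated pro-$p$ groups have JSJ decompositions in the sense of Guirardel and Levitt; acylindrical JSJ decompositions of Poincar\'e duality groups had been constructed in \cite{CaZ}. The result of \cite{Z} on the flexible vertex groups of cyclic JSJ decompositions concerns their decomposability as free pro-$p$ products, and does not identify them.

In this paper we identify these groups and describe an arbitrary hyperbolic-hyperbolic pair. The role of surfaces is played by Demushkin groups and by the pro-$p$ Poincar\'e duality pairs of dimension two (PD$^2$ pairs) of Wilkes \cite{W1,W2}.

\begin{definition}\label{def:orb}
A pro-$p$ group $Q$ is an \emph{orbifold group} with \emph{peripheral subgroups} $S_1,\dots,S_b$ if one of the following holds:
\begin{enumerate}
\item[(i)] $b=0$ and $Q$ is an infinite Demushkin group;
\item[(ii)] $b\geq1$ and $Q=F/\langle\!\langle s_1^{q_1},\dots,s_b^{q_b}\rangle\!\rangle$, where $F$ is free pro-$p$, $(F;\langle s_1\rangle,\dots,\langle s_b\rangle)$ is a PD$^2$ pair, $q_i\in\{0,p,p^2,\dots\}$, and $S_i\cong\Z_p/q_i\Z_p$ is the image of $\langle s_i\rangle$.
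\end{enumerate}
\end{definition}

Infinite peripheral subgroups correspond to boundary components, and finite ones to cone points. By the classification in \cite{W2}, for odd $p$ an orbifold group has a presentation
$$\langle s_1,\dots,s_b,x_1,\dots,x_{2g}\mid s_1^{q_1},\dots,s_b^{q_b},\ s_1\cdots s_b\,x_1^q[x_1,x_2]\cdots[x_{2g-1},x_{2g}]\rangle$$
with $q\in\{0,p,p^2,\dots\}$. For $p=2$ the other Demushkin words occur as well.

Our first result needs no hypothesis on normalizers.

\begin{theorem}\label{enclosing}
Let $G$ be a finitely generated freely indecomposable pro-$p$ group, and let $T_1,T_2$ be hyperbolic-hyperbolic $\Z_p$-splittings of $G$ with edge groups $C_1,C_2$. Then $G$ is the fundamental group of a finite graph of pro-$p$ groups with a vertex $v$ such that:
\begin{enumerate}
\item[(i)] the group $Q$ of $v$ is an orbifold group, and $d(Q)\leq d(G)$;
\item[(ii)] every edge joins $v$ to another vertex, and the edge groups are the peripheral subgroups of $Q$, each occurring once;
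\item[(iii)] up to conjugation, the other vertex groups are the non-trivial intersections of a vertex stabilizer of $T_1$ with a vertex stabilizer of $T_2$;
\item[(iv)] for $i=1,2$, the splitting $T_i$ is induced from a $\Z_p$-splitting of $Q$ over a conjugate of $C_i$.
\end{enumerate}
\end{theorem}

Theorem 1.4 of \cite{BZ} is the Euclidean case.

\begin{corollary}\label{normalizer}
In Theorem \ref{enclosing}, suppose that $N_G(H)$ is neither cyclic nor infinite dihedral for some $1\neq H\leq C_1$. Then $Q$ is virtually $\Z_p\times\Z_p$. If $p>2$, then $G=Q\cong\Z_p\times\Z_p$.
\end{corollary}

Next we consider all cyclic splittings at once, with the terminology of \cite{GL,Z}. A \emph{splitting} of $G$ is an action on a pro-$p$ tree with finite quotient graph and cyclic (finite or infinite) edge stabilizers. Fix a family $\cH$ of subgroups, and consider only splittings \emph{relative to} $\cH$, that is, those in which every member of $\cH$ is elliptic (fixes a vertex). A subgroup is \emph{universally elliptic} if it is elliptic in all of them, and a splitting is universally elliptic if its edge stabilizers are. One splitting \emph{dominates} another if its vertex stabilizers are elliptic in the other. A \emph{JSJ decomposition} is a universally elliptic splitting which dominates every universally elliptic splitting. Its vertex $v$ is \emph{flexible} if $G_v$ is not universally elliptic.

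We call $v$ \emph{quadratically hanging} if $G_v$ is an orbifold group, and each incident edge group and each intersection $G_v\cap H^g$ ($H\in\cH$, $g\in G$) is trivial or conjugate in $G_v$ into a peripheral subgroup.

\begin{theorem}\label{jsj}
Let $G$ be a finitely generated pro-$p$ group and $\cH$ any family of subgroups. Then $G$ has a JSJ decomposition over cyclic subgroups relative to $\cH$, and in every such decomposition $J$ all flexible vertices are quadratically hanging. Moreover:
\begin{enumerate}
\item[(i)] every splitting relative to $\cH$ is dominated by a refinement of $J$ at its flexible vertices;
\item[(ii)] the set of stabilizers of flexible vertices does not depend on $J$;
\item[(iii)] if $\cH=\emptyset$, $G$ is freely indecomposable and $J$ is reduced, then every $\Z_p$-splitting belonging to a hyperbolic-hyperbolic pair is induced from a $\Z_p$-splitting of a flexible vertex group.
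\end{enumerate}
\end{theorem}

The existence of JSJ decompositions is due to Zalesskii \cite{Z}; we include a short proof of the form stated here. The new part is the description of the flexible vertices and of the splittings they carry. It gives a criterion for being a Demushkin group.

\begin{corollary}\label{demushkin}
Let $G$ be a finitely generated torsion-free pro-$p$ group which has a non-trivial cyclic splitting, but no non-trivial universally elliptic one. Then $G$ is a Demushkin group.
\end{corollary}

As in Fujiwara and Papasoglu \cite{FP}, we work with a product of two trees, and we follow \cite[Chapter 6]{GL} in reducing Theorem \ref{jsj} to the case where every splitting is crossed by another. The surfaces in those proofs are glued from squares along the axes of hyperbolic elements, and such axes are not available in pro-$p$ trees. We use instead the homology of $G$ relative to the product of the vertex sets. Its relative $2$-cycles are the solutions of linear equations with only two terms each. This makes the dualizing module a permutation module $\F_p[[G/Q]]$, from which we recover $Q$ and the graph of groups. Relative homology of pro-$p$ groups was developed in \cite{W1}, and module-theoretic criteria for free decompositions appear in \cite{Wi}.

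Section \ref{sec:prelim} contains preliminaries, and Section \ref{sec:orb} a homological criterion for orbifold groups. Section \ref{sec:he} deals with elliptic edge groups. Theorem \ref{enclosing} is proved in Section \ref{sec:hh}, and Theorem \ref{jsj} in Section \ref{sec:jsj}.

\bigskip
{\bf Conventions.} All groups are pro-$p$, all subgroups closed and all maps continuous; cyclic means procyclic. Modules are profinite, tensor products are completed and taken over $\F_p$, and $G$-spaces are profinite and non-empty. A $G$-space is \emph{cofinite} if it has finitely many orbits. We write $d(\cdot)$ for the minimal number of generators, $[X]=\F_p[[X]]$, $\Delta(X)=\ker([X]\to\F_p)$ and $H_i(G)=H_i(G,\F_p)$. The augmentation ideal of $\Lambda_G=\F_p[[G]]$ is $I_G$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pro-$p$ trees and splittings}

Our references are \cite{RZ1,R}. For a profinite graph $T$ with closed edge set, the cokernel of the map $[E(T)]\to[V(T)]$, $e\mapsto d_1e-d_0e$, is $[\pi_0(T)]$, where $\pi_0(T)$ is the space of connected components. The graph is a pro-$p$ tree if and only if this map is an isomorphism onto $\Delta(V(T))$. A subgroup is \emph{hyperbolic} if it is not elliptic. We use the following standard facts.

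\begin{enumerate}
\item[(T1)] The fixed points of an elliptic subgroup form a subtree; in particular, a subgroup fixing two vertices fixes an edge. Finite groups are elliptic. Hence a hyperbolic cyclic group is isomorphic to $\Z_p$ and acts freely.
\item[(T2)] Connected subgraphs and inverse limits of pro-$p$ trees are pro-$p$ trees. So is the result of collapsing each component of a closed subgraph to a vertex.
\item[(T3)] An elliptic subgroup $H$ fixes a vertex in every $H$-invariant subtree. (For $U$ open and normal in $H$, the quotient by $U$ is a pro-$p$ tree \cite[Proposition 3.5]{RZ1}; apply (T1) to $H/U$ and pass to the limit.)
\end{enumerate}

Splittings are the standard trees of proper finite graphs of pro-$p$ groups with cyclic edge groups \cite[Theorem 6.6.1]{R}. A splitting is \emph{trivial} if $G$ is elliptic, and \emph{elementary} if it is non-trivial and has one orbit of edges. It is \emph{reduced} if in the graph of groups no edge, other than a loop, has the same group as one of its ends. If $G$ is finitely generated, so are the vertex stabilizers of a splitting, by the exact sequence $H_1(G,[E])\to H_1(G,[V])\to H_1(G)$.

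\begin{enumerate}
\item[(T4)] A subgroup $H$ which is hyperbolic in a splitting remains hyperbolic in some splitting obtained by collapsing all orbits of edges but one.
\end{enumerate}
Indeed, let $E=E'\sqcup E''$ be an invariant partition. If $H$ is elliptic after collapsing $E'$, it stabilizes a component of $V\cup E'$. This component embeds in the tree obtained by collapsing $E''$. Now use (T3) and induction.

Let $v$ be a vertex of a splitting $S$, and $R$ a splitting of $G_v$ relative to the incident edge groups. Replace the orbit of $v$ by $G\times_{G_v}R$, and attach the edges at $v$ equivariantly to vertices of $R$ fixed by their stabilizers. The homological criterion above shows that we get a splitting of $G$, a \emph{refinement} of $S$ at $v$. Collapsing in it the edges that come from $S$ gives a splitting \emph{induced} from $R$. The tree $R$ embeds in both.

\begin{theorem}[{\cite[Section 3]{WZ}, \cite[Theorem 6.6]{CZ}}]\label{cofinite}
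Let a finitely generated pro-$p$ group $G$ act on a pro-$p$ tree $T$ with cyclic edge stabilizers. Then $G$ is the fundamental group of a finite graph of pro-$p$ groups whose vertex and edge groups are stabilizers of vertices and edges of $T$, and every vertex stabilizer of $T$ is conjugate into a vertex group. In particular, $G$ has a splitting with the same elliptic subgroups as $T$, whose edge stabilizers are edge stabilizers of $T$.
\end{theorem}

We say that a finitely generated group $G$ is \emph{freely indecomposable relative to} a family $\cP$ if every splitting relative to $\cP$ with trivial edge stabilizers is trivial. For $\cP=\emptyset$ and $G\not\cong\Z_p$ this is the usual notion. By Theorem \ref{cofinite}, $G$ is then elliptic in every pro-$p$ tree with trivial edge stabilizers in which the members of $\cP$ are elliptic.

\subsection{Permutation modules}

Recall that projective $\Lambda_G$-modules are free, that $M$ is projective if and only if $H_1(G,M)=0$, and that the $i$-th term of a minimal free resolution of $M$ has rank $\dim H_i(G,M)$. For a group $D=\langle c\rangle\cong\Z_p$ and a $D$-space $X$, let
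$$\theta(D,X)\in H_0(D,\Delta(X))$$
be the class of $(c-1)x$. It does not depend on $x\in X$, and it is the image of the generator $c$ of $H_1(D)$ under the connecting homomorphism.

\begin{lemma}\label{perm}
Let $X$ be a $G$-space and $X_0$ a closed invariant subset, possibly empty.
\begin{enumerate}
\item[(a)] If $G$ acts freely on $X\setminus X_0$, then $[X]/[X_0]$ is projective.
\item[(b)] If all orbits in $X\setminus X_0$ are infinite, then $[X]^G=[X_0]^G$.
\item[(c)] If $x_1,\dots,x_k$ lie in distinct orbits, then $\bigoplus_i H_1(G_{x_i})\to H_1(G,[X])$ is injective.
\item[(d)] If $G\cong\Z_p$, then $\theta(G,X)=0$ if and only if $G$ fixes a point of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $X\setminus X_0$ is a directed union of clopen invariant subsets $Z$ of $X$.

(a) Each $Z$ has the form $G\times Z/G$ \cite[Lemma 5.6.5]{RZ2}. So the Pontryagin dual of $[X]/[X_0]$ is a union of coinduced modules, and its $H^1$ vanishes.

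(b) It suffices to show that $[Z]^G=0$. By compactness, each finite quotient $G$-set $Z_1$ of $Z$ is covered by another, $Z_2$, in which every point has a strictly smaller stabilizer than its image in $Z_1$. The orbit sums of $Z_2$ span $[Z_2]^G$, and they map to $0$ in $[Z_1]$.

(c) For finite $X$ this is Shapiro's lemma. In general, a non-zero element of $H_1(G_{x_i})$ survives in $H_1$ of the stabilizer of the image of $x_i$ in a large finite quotient, in which the $k$ orbits stay distinct.

(d) The class vanishes if and only if $H_1(G,[X])\to H_1(G)$ is onto. This holds if there is a fixed point. Otherwise some finite quotient of $X$ has all its stabilizers in $G^p$, and the map is zero.
\end{proof}

\begin{lemma}\label{finite}
Let $G$ be finitely generated and $X$ a $G$-space with $H_1(G,\Delta(X))$ finite. Then only finitely many orbits have non-trivial stabilizers, and these stabilizers are finitely generated. Let $X^\sharp$ be the union of these orbits, or a single orbit if the action is free. Then $\Delta(X)$ is the direct sum of $\Delta(X^\sharp)$ and a projective module.
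\end{lemma}

\begin{proof}
The space $H_1(G,[X])$ is finite. Apply parts (c) and (a) of Lemma \ref{perm}.
\end{proof}

Suppose in addition that $X$ is cofinite, with orbit representatives $x_1,\dots,x_k$. In the exact sequence
$$H_1(G,\Delta(X))\longrightarrow\bigoplus_iH_1(G_{x_i})\longrightarrow H_1(G)\longrightarrow H_0(G,\Delta(X))\longrightarrow\F_p^k\longrightarrow\F_p\longrightarrow0$$
let $\varepsilon$ be the rank of the first map. Counting dimensions gives
\begin{equation}\label{count}
d(\Delta(X))=d(G)+\varepsilon-1-\sum_i\bigl(d(G_{x_i})-1\bigr).
\end{equation}

\begin{lemma}\label{proj}
Let $G$ be finitely generated and freely indecomposable relative to $\cP$. Let $Z$ be a cofinite $G$-space in which every member of $\cP$ fixes a point. If $\Delta(Z)$ is projective, then $G$ fixes a point $z\in Z$ and acts freely on $Z\setminus\{z\}$.
\end{lemma}

\begin{proof}
Choose differences $z_j-z_j'$ of points of $Z$ that give a basis of $H_0(G,\Delta(Z))$. They form a free basis of $\Delta(Z)$. Joining $gz_j'$ to $gz_j$ by an edge, for all $j$ and $g\in G$, therefore gives a splitting relative to $\cP$ with vertex set $Z$ and trivial edge stabilizers. So $G$ fixes a point $z$. Then $[Z\setminus\{z\}]\cong\Delta(Z)$ is projective, and the other stabilizers are trivial.
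\end{proof}

\subsection{The dualizing module}

Suppose that $M$ has a resolution $0\to P_1\to P_0\to M\to0$ by finitely generated free modules; equivalently, $H_0(G,M)$ and $H_1(G,M)$ are finite and $H_2(G,M)=0$. Write $P^*=\Hom_{\Lambda_G}(P,\Lambda_G)$ and
$$\Omega(M)=\Ext^1_{\Lambda_G}(M,\Lambda_G)=\coker(P_0^*\to P_1^*).$$
We regard these as left modules by means of $g\mapsto g^{-1}$. For a minimal resolution, $\Omega(M)$ is the transpose of $M$ in the sense of \cite{AB}. The functor $\Omega$ commutes with induction. For any subgroup $K$ we have $H_0(K,P_i)=\Hom_G(P_i^*,[G/K])$, and hence, naturally in $M$,
\begin{equation}\label{dual}
H_1(K,M)=\Hom_G(\Omega(M),[G/K]).
\end{equation}
In particular, for $U$ open and normal, the module of coinvariants $\Omega(M)_U$ is the dual of $H_1(U,M)$. Thus $\Omega(M)=0$ if and only if $M$ is projective.

\section{Orbifold pairs}\label{sec:orb}

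For subgroups $S_1,\dots,S_b$ of $F$ and $Y=\bigsqcup F/S_i$, the relative cohomology of \cite{W1} is $\Ext^{\bullet-1}(\Delta(Y),-)$. The pair is a PD$^2$ pair when $\Delta(Y)$ has a resolution as above with $\Hom_{\Lambda_F}(\Delta(Y),\Lambda_F)=0$ and $\Omega(\Delta(Y))\cong\F_p$. (The definition with coefficients $\Z_p[[F]]$ is equivalent, as one sees by reducing a minimal resolution modulo $p$.) We shall meet a weaker condition.

\begin{definition}
An \emph{orbifold pair} $(Q,Y)$ consists of a finitely generated group $Q$ and a cofinite $Q$-space $Y$ such that $H_2(Q,\Delta(Y))=0$ and $\dim H_1(K,\Delta(Y))=1$ for every open subgroup $K$ of $Q$.
\end{definition}

The minimal resolution of $\Delta(Y)$ then has the form $0\to\Lambda_Q\to\Lambda_Q^m\to\Delta(Y)\to0$, and $\Omega(\Delta(Y))=\F_p$ by \eqref{dual}. So the $m$ coordinates of the map $\Lambda_Q\to\Lambda_Q^m$ generate $I_Q$ as a right ideal. In particular $m\geq d(Q)$.

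\begin{proposition}\label{orb}
Let $(Q,Y)$ be an orbifold pair.
\begin{enumerate}
\item[(i)] If $Y$ is a single free orbit, then $Q$ is an infinite Demushkin group.
\item[(ii)] Suppose that $Y=\bigsqcup_{i=1}^bQ/S_i$ with all $S_i\neq1$. Then $Q$ is an orbifold group with peripheral subgroups $S_1,\dots,S_b$, and each of the maps $H_1(Q,\Delta(Y))\to H_1(Q,[Q/S_i])=H_1(S_i)$ is an isomorphism.
\end{enumerate}
In both cases $d(\Delta(Y))=d(Q)$.
\end{proposition}

\begin{proof}
(i) Here $\Delta(Y)=I_Q$. So $Q$ has cohomological dimension $2$, and $\dim H^2(K,\F_p)=1$ for every open subgroup $K$. A finitely generated group with these properties is Demushkin \cite[Theorem 3.9.15]{NSW}.

(ii) Put $d=d(Q)$. By \eqref{count},
$$(m-d)+\sum_i\bigl(d(S_i)-1\bigr)=\varepsilon-1\leq0,$$
and all terms on the left are non-negative. Hence $m=d$, $\varepsilon=1$, and each $S_i=\langle s_i\rangle$ is cyclic.

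Choose $x_1,\dots,x_n\in Q$ giving a basis of the cokernel of $\bigoplus H_1(S_i)\to H_1(Q)$. Then $n+b-1=d$. Let $N$ be the kernel of the epimorphism
$$\Pi=S_1\amalg\dots\amalg S_b\amalg F(x_1,\dots,x_n)\longrightarrow Q,$$
and let $Y_\Pi=\bigsqcup\Pi/S_i$, with base points $y_i$. This is the vertex set of a standard tree of $\Pi$ with trivial edge stabilizers, and $\Delta(Y_\Pi)$ is free on the $d$ elements $u_i=y_i-y_1$ ($i\geq2$) and $(x_j-1)y_1$. As $N$ acts freely on $Y_\Pi$, taking $N$-homology gives
\begin{equation}\label{relation}
0\longrightarrow H_1(N)\longrightarrow\Lambda_Q^d\longrightarrow\Delta(Y)\longrightarrow0,
\end{equation}
where the class of $r\in N$ is sent to $(r-1)y_1$. Since $m=d$, this is the minimal resolution. So $H_1(N)\cong\Lambda_Q$, the group $N$ is normally generated by one element $r$, and the $d$ coordinates of $(r-1)y_1$ give a basis of $I_Q/I_Q^2$.

The image of $r$ spans the kernel of $H_1(\Pi)\to H_1(Q)$, which is the image of $H_1(Q,\Delta(Y))$ in $\bigoplus H_1(S_i)$. Write this image of $r$ as $\sum a_is_i$. The derivation $g\mapsto(g-1)y_1$ sends $s_1$ to $0$ and $s_i$ to $-(s_i-1)u_i$ for $i\geq2$. Therefore the $u_i$-coordinate of $(r-1)y_1$ is $-a_i(s_i-1)$ modulo $I_Q^2$, and $a_i\neq0$ for $i\geq2$. Also $a_1\neq0$: for $b\geq2$ renumber the $S_i$, and for $b=1$ use $\varepsilon=1$. This proves the assertion on $H_1(S_i)$.

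Lift $r$ to an element $\tilde r$ of the free pro-$p$ group on $\tilde s_1,\dots,\tilde s_b,\tilde x_1,\dots,\tilde x_n$, and let $F$ be the quotient by $\tilde r$. As $a_1\neq0$, the group $F$ is free of rank $d$, so $I_F/I_F^2=I_Q/I_Q^2$. We have $Q=F/\langle\!\langle\tilde s_i^{\,q_i}\rangle\!\rangle$, where $S_i\cong\Z_p/q_i\Z_p$. Each $\tilde s_i$ is non-trivial in $F$, and so has infinite order. For $\widetilde Y=\bigsqcup F/\langle\tilde s_i\rangle$, the construction of \eqref{relation} gives an exact sequence
$$\Lambda_F\longrightarrow\Lambda_F^d\longrightarrow\Delta(\widetilde Y)\longrightarrow0.$$
The coordinates of its first map lift those of $(r-1)y_1$, so they form a basis of the free right module $I_F$. The first map is injective because $\Lambda_F$ is a domain, and its dual is injective with cokernel $\F_p$. Thus $(F;\langle\tilde s_1\rangle,\dots,\langle\tilde s_b\rangle)$ is a PD$^2$ pair.
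\end{proof}

\section{Elliptic edge groups}\label{sec:he}

The first lemma is a relative form of \cite[Theorem 1.2]{BZ}, which excludes hyperbolic-elliptic pairs.

\begin{lemma}\label{exclude}
Let $G$ be finitely generated and freely indecomposable relative to $\cP$. Let $S$ and $T$ be splittings relative to $\cP$, with $T$ elementary over $C$. If the edge stabilizers of $S$ are elliptic in $T$, then $C$ is elliptic in $S$.
\end{lemma}

\begin{proof}
Suppose not. Then $G$ acts freely on $E(T)\times V(S)$. Choose a $G$-map $f\mapsto v_f$ from $E(S)$ to $V(T)$. To the graph $T\times V(S)$ add an edge from $(v_f,d_0f)$ to $(v_f,d_1f)$ for each $f\in E(S)$. This gives a pro-$p$ tree, since collapsing the copies of $T$ returns $S$.

Now collapse the added edges. The resulting tree has trivial edge stabilizers, and the members of $\cP$ are elliptic in it. So $G$ stabilizes a component of the subgraph formed by the vertices and the added edges. The projection to $V(T)$ is constant on this component. Hence $G$ fixes a vertex of $T$, a contradiction.
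\end{proof}

\begin{lemma}\label{induced}
Let $G$ be finitely generated and freely indecomposable, and $T$ a $\Z_p$-splitting with edge group $C=G_e$. Let $S$ be a splitting whose edge stabilizers are non-trivial, are elliptic in $T$ and act freely on $E(T)$. Then all non-trivial subgroups of $C$ have the same unique fixed vertex $v$ in $S$, and $T$ is induced from a $\Z_p$-splitting of $G_v$ over $C$.
\end{lemma}

\begin{proof}
By Lemma \ref{exclude}, $C$ fixes a vertex $v$. A non-trivial subgroup of $C$ fixes no edge of $S$, and so no other vertex. Hence, for a vertex $u$ of $S$, we have $G_u\cap G_{ge}\neq1$ only if $u=gv$.

Each $G_u$ is freely indecomposable relative to its incident edge groups, since otherwise it would induce a non-trivial splitting of $G$ with trivial edge stabilizers. Thus $G_u$ is elliptic in $T$ for $u\notin Gv$. For $u=v$, collapse the components of the subgraph $V(T)\cup G_ve$ of $T$. The group $G_v$ acts on the result with trivial edge stabilizers, so it fixes a vertex. This must be the only vertex fixed by $C$, namely the component containing $e$. Therefore the edges $G_ve$ span a subtree $T_v$.

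Each edge stabilizer of $S$ fixes exactly one vertex of $T$, and by (T3) this vertex lies in $T_v$ if the edge is incident to $v$. So we may refine $S$ at $v$ by $T_v$. Map the refinement to $T$ by the inclusion on $T_v$, and by sending each $u\notin Gv$ to the vertex fixed by $G_u$. By uniqueness of the fixed vertices, this collapses every edge coming from $S$. It is bijective on the other edges, and a morphism of pro-$p$ trees that is bijective on edges is an isomorphism. So $T$ is induced from $T_v$.

Finally, $G_v$ is not elliptic in $T_v$. Otherwise there would be a $G$-map $V(S)\to V(T)$ taking the same value at the two ends of every edge. It would be constant, and $T$ would be trivial.
\end{proof}

\section{Hyperbolic-hyperbolic $\Z_p$-splittings}\label{sec:hh}

Throughout this section $G$ is finitely generated and freely indecomposable relative to a family $\cP$.

\subsection{Orbifold systems}

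\begin{definition}\label{system}
An \emph{orbifold system} $(X,Q,Y)$ consists of a cofinite $G$-space $X$, a subgroup $Q\leq G$ and a $Q$-invariant subset $Y\subseteq X$ such that:
\begin{enumerate}
\item[(1)] every member of $\cP$ fixes a point of $X$, but $G$ does not;
\item[(2)] $(Q,Y)$ is an orbifold pair, and $Q_y\neq1$ for all $y\in Y$;
\item[(3)] the natural map $\Ind_Q^G\Delta(Y)\to\Delta(X)$ is an isomorphism.
\end{enumerate}
\end{definition}

Let $S(X,Q,Y)$ be the graph with vertex set $X\sqcup G/Q$ and edge set $G\times_QY$, where the edge $(g,y)$ joins $gQ$ to $gy$. Condition (3) says exactly that this graph is a pro-$p$ tree. By Proposition \ref{orb} it is a splitting relative to $\cP$, and its edge groups are the peripheral subgroups of $Q$. The \emph{star} of $gQ$ is the subgraph formed by the edges at $gQ$ and their ends.

Since the tree is connected, $X=GY$, and all stabilizers in $X$ are non-trivial. Also $H_1(G,\Delta(X))=H_1(Q,\Delta(Y))$ has dimension one. So \eqref{count} and Proposition \ref{orb} give
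\begin{equation}\label{rank}
d(Q)=d(\Delta(Y))=d(\Delta(X))\leq d(G).
\end{equation}

A $\Z_p$-splitting $T$ relative to $\cP$ with an edge $e$ gives the orbifold system $(V(T),G_e,\{d_0e,d_1e\})$. Its orbifold is an annulus, and its tree is the barycentric subdivision of $T$.

\subsection{Enlarging an orbifold system}

\begin{proposition}\label{enlarge}
Let $(X,Q,Y)$ be an orbifold system with tree $S$, and $T$ a $\Z_p$-splitting relative to $\cP$ with edge group $C$. Suppose that $C$ is hyperbolic in $S$, and that $Q_y$ is hyperbolic in $T$ for some $y\in Y$. Put $W=X\times V(T)$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $G$ acts freely on $W$ and is an infinite Demushkin group;
\item[(b)] there is an orbifold system $(\hX,\hQ,\hY)$ such that $\hX$ is the set of points of $W$ with non-trivial stabilizer, and $\hQ$ contains $Q$ and a conjugate of $C$. In particular $\hQ\neq Q$.
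\end{enumerate}
\end{proposition}

\begin{proof}
Write $V=V(T)$, $E=E(T)$, and identify $[E]$ with $\Delta(V)$. Note that $C$ acts freely on $X$.

\medskip
\textbf{Step 1: the module $\Omega$.} In the exact sequence
$$0\longrightarrow[X\times E]\longrightarrow\Delta(W)\longrightarrow\Delta(X)\longrightarrow0$$
the first term is projective. Hence $H_2(G,\Delta(W))=0$, and $H_1(K,\Delta(W))\to H_1(K,\Delta(X))$ is injective for every subgroup $K$. In particular Lemma \ref{finite} applies. Put $\hX=W^\sharp$ and $M=\Delta(\hX)$, so that $H_i(K,M)=H_i(K,\Delta(W))$ for $i\geq1$. Then $\Omega=\Omega(M)$ is defined.

Every member of $\cP$ fixes a point of $\hX$, and $G$ does not. By Lemma \ref{proj}, $M$ is not projective, so $\Omega\neq0$.

The projections of $M$ to $\Delta(X)$ and $[E]$ induce maps
$$[G/Q]=\Omega(\Delta(X))\longrightarrow\Omega,\qquad[G/C]=\Omega([E])\longrightarrow\Omega.$$
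Let $\xi$ and $\eta$ be the images of the trivial cosets. Then $Q$ fixes $\xi$ and $C$ fixes $\eta$. Define $\hQ$ to be the stabilizer of $\xi$.

\medskip
\textbf{Step 2: $\Omega\cong[G/\hQ]$, and $\hQ$ contains a conjugate of $C$.} There is an exact sequence
$$0\longrightarrow\Delta(X)\otimes[E]\longrightarrow\Delta(W)\longrightarrow\Delta(X)\oplus[E]\longrightarrow0,$$
in which the preimages of the two summands are $\Delta(X)\otimes[V]$ and $[X]\otimes[E]$.

Fix an open normal subgroup $U$ of $G$. Let $q$ and $f$ range over the finite sets of $U$-orbits in $G/Q$ and in $E$. As $U$-modules, $\Delta(X)=\bigoplus_q\Delta_q$ and $[E]=\bigoplus_f[f]$, where $\Delta_q$ is the closed span of the $g\Delta(Y)$ with $gQ\in q$. By Shapiro's lemma, $H_1(U,\Delta_q)$ and $H_1(U,[f])$ have dimension one; choose generators $\alpha_q$ and $\beta_f$. The connecting homomorphism of the sequence has the form
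$$\partial\alpha_q=\sum_fw_{qf},\qquad\partial\beta_f=\sum_qw'_{qf},\qquad w_{qf},w'_{qf}\in H_0(U,\Delta_q\otimes[f]).$$
By the injectivity in Step 1, $H_1(U,M)=\ker\partial$. This is the space of all $\sum a_q\alpha_q+\sum b_f\beta_f$ such that
\begin{equation}\label{twoterm}
a_qw_{qf}+b_fw'_{qf}=0\qquad\text{for all }q,f.
\end{equation}
Its dual is $\Omega_U$. As $\Omega(\cdot)$ commutes with induction, the images in $\Omega_U$ of the translates of $\xi$ and $\eta$ are, up to units, the coordinate functions $a_q$ and $b_f$.

If $D\cong\Z_p$ is the stabilizer in $U$ of an edge of $f$, then $H_0(U,\Delta(X)\otimes[f])=H_0(D,\Delta(X))$, and up to a unit
\begin{equation}\label{theta}
\partial\beta_f=\theta(D,X).
\end{equation}
This is non-zero by Lemma \ref{perm}(d).

First take $U=G$. Then \eqref{twoterm} is a single equation $aw+bw'=0$, and $w'\neq0$ by \eqref{theta}. The element $w\in H_0(Q,\Delta(Y)\otimes[E])$ is the image of a generator of $H_1(Q,\Delta(Y))$ under the connecting homomorphism. By Proposition \ref{orb}(ii) and naturality, the map $\Delta(Y)\to[Qy]$ sends $w$ to a non-zero multiple of $\theta(Q_y,V)$. This class is non-zero because $Q_y$ is hyperbolic in $T$. So $w\neq0$. As $\Omega\neq0$, the equation has a non-zero solution, and in it both $a$ and $b$ are non-zero. By Nakayama's lemma, each of $\xi$ and $\eta$ generates $\Omega$.

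Now let $U$ be arbitrary. By the last paragraph, none of the functions $a_q,b_f$ vanishes identically on the solutions of \eqref{twoterm}. In particular, $w_{qf}=0$ if and only if $w'_{qf}=0$. Let $\Gamma_U$ be the bipartite graph on the $q$'s and $f$'s, in which $q$ and $f$ are neighbours if $w'_{qf}\neq0$. Each non-trivial equation involves the two ends of an edge of $\Gamma_U$, and determines either unknown from the other. So every component of $\Gamma_U$ contributes exactly one dimension to the space of solutions.

Thus $\Omega_U$ is a direct sum of lines indexed by the components of $\Gamma_U$. Every $f$ has a neighbour, so $G$ permutes these lines transitively. As $G$ is pro-$p$, the stabilizer of a line fixes it pointwise. Hence $\Omega_U\cong[G/Q_U]$, where $Q_U$ is the stabilizer of the image of $\xi$, and also of the component containing the orbit $q_0$ of the trivial coset. Passing to the limit gives $\Omega\cong[G/\hQ]$, and then $Q_U=U\hQ$.

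In each $\Omega_U$ the image of $\eta$ lies in the image of the compact set $\F_p^\times G\xi$. So $\eta\in\F_p^\times G\xi$, and after replacing $C$ by a conjugate we have $C\leq\hQ$. Finally, $\Omega$ is finitely presented, so $H_1(\hQ)=H_1(G,\Omega)$ is finite and $\hQ$ is finitely generated.

\medskip
\textbf{Step 3: if $g\notin\hQ$, then no subgroup $D\cong\Z_p$ of $\hQ\cap g\hQ g^{-1}$ acts freely on $X$.} We first show that the union $S'$ of the stars of the vertices in $\hQ/Q$ is connected.

Fix $U$. For a set $\Sigma$ of orbits $q$, let $S_\Sigma$ be the subgraph of $S$ consisting of $X$ and the stars of the vertices in these orbits. Then
$$\Delta(\pi_0(S_\Sigma))=\Delta(X)\Big/\bigoplus_{q\in\Sigma}\Delta_q.$$
Let $f$ and $D$ be as in \eqref{theta}. By Lemma \ref{perm}(d), $\Sigma$ contains all the neighbours of $f$ if and only if $D$ stabilizes a component of $S_\Sigma$. Take for $\Sigma$ the set of neighbours of $f$, and let $Z$ be such a component. If $\Sigma'\subseteq\Sigma$ is the set of orbits that meet $Z$, then $Z$ is also a component of $S_{\Sigma'}$, whence $\Sigma'=\Sigma$. So the neighbours of $f$ all lie in one component of the finite graph $S_\Sigma/U$.

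Let $\Sigma_0$ be the set of $q$'s in the component of $q_0$ in $\Gamma_U$. By what we have just shown, their stars form a connected subgraph of $S/U$. As $Q_U=U\hQ$, the set $\Sigma_0$ is the image of $\hQ/Q$, and this subgraph is the image of $S'$. Since $U$ was arbitrary, $S'$ is connected. Consequently, for $X'=\hQ Y$, the module $\Delta(X')$ is the closed span of the $h\Delta(Y)$ with $h\in\hQ$. Thus $\Delta(X')\subseteq\bigoplus_{q\in\Sigma_0}\Delta_q$.

Now let $g\notin\hQ$, and suppose that $D\cong\Z_p$ lies in $\hQ\cap g\hQ g^{-1}$ and acts freely on $X$. Choose $U$ with $g\notin U\hQ$, and replace $D$ by $D\cap U$. Compute $\theta(D,X)$ first with a point of $X'$ and then with a point of $gX'$. We find that it lies in both of the summands of $\bigoplus_qH_0(D,\Delta_q)$ indexed by $\Sigma_0$ and by $g\Sigma_0$. These two sets are disjoint. So $\theta(D,X)=0$, contrary to Lemma \ref{perm}(d).

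\medskip
\textbf{Step 4: the orbifold pair.} Let $K$ be open in $\hQ$. By \eqref{dual},
\begin{equation}\label{invariants}
H_1(K,M)=\Hom_G([G/\hQ],[G/K])=[G/K]^{\hQ}.
\end{equation}
If the $\hQ$-orbit of $gK$ is finite, then $\hQ\cap g\hQ g^{-1}$ contains an open subgroup of $C$, and $g\in\hQ$ by Step 3. So by Lemma \ref{perm}(b) the space \eqref{invariants} equals $[\hQ/K]^{\hQ}$, which has dimension one.

Apply Lemma \ref{finite} to the action of $\hQ$ on $\hX$, and let $\hY\subseteq\hX$ be the resulting cofinite $\hQ$-space. As a $\hQ$-module, $M$ is the direct sum of $\Delta(\hY)$ and a projective module. Hence $(\hQ,\hY)$ is an orbifold pair. Either $\hY$ is a single free orbit, or all its stabilizers are non-trivial. In both cases $d(\Delta(\hY))=d(\hQ)$ by Proposition \ref{orb}.

\medskip
\textbf{Step 5: the tree.} Let $\varphi$ be the natural map from $M'=\Ind_{\hQ}^G\Delta(\hY)$ to $M$. Since $H_1(\hQ,\Delta(\hY))\to H_1(\hQ,M)$ is an isomorphism, $H_1(\hQ,\varphi)\neq0$. By \eqref{dual}, the map
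$$\Omega(\varphi)\colon\ \Omega=[G/\hQ]\longrightarrow\Omega(M')=[G/\hQ]$$
is non-zero. The endomorphism ring of $[G/\hQ]$ is $\F_p$, by \eqref{invariants} with $K=\hQ$. So $\Omega(\varphi)$ is an isomorphism.

Lift $\varphi$ to maps $\varphi_i\colon P_i'\to P_i$ of minimal resolutions. The modules $P_1$ and $P_1'$ have rank one and $\varphi_1^*$ covers $\Omega(\varphi)$, so $\varphi_1^*$ is an isomorphism. It carries the image of $P_0^*$ onto the image of $(P_0')^*$. The latter image is $\Ind_{\hQ}^GI_{\hQ}$, which needs $d(\hQ)$ generators, and $d(\hQ)$ is the rank of $P_0'$. By Nakayama's lemma, $\varphi_0^*$ is onto. Therefore $\varphi_1$ is an isomorphism and $\varphi_0$ is split injective. It follows that $\varphi$ is injective with free cokernel.

Form the graph $\widehat S=S(\hX,\hQ,\hY)$ and put $Z=\pi_0(\widehat S)$. This is a quotient $G$-space of $\hX$, and $\Delta(Z)=\coker\varphi$ is free. By Lemma \ref{proj}, $Z$ consists of a fixed point and free orbits. But $\hX$ either has no point with trivial stabilizer or is a single orbit. So $Z$ is a point, $\varphi$ is an isomorphism, and $\widehat S$ is a splitting relative to $\cP$.

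If the stabilizers of $\hQ$ in $\hY$ are non-trivial, then (b) holds; here $\hQ\neq Q$ because $C$ is hyperbolic in $S$. Otherwise $\hQ$ acts freely on $\hX$, and it is Demushkin by Proposition \ref{orb}(i). Then $\widehat S$ has trivial edge stabilizers, so $G$ fixes a vertex, which cannot lie in $\hX$. Hence $G=\hQ$, and (a) holds.
\end{proof}

\subsection{Proofs of Theorem \ref{enclosing} and Corollary \ref{normalizer}}

\begin{proof}[Proof of Theorem \ref{enclosing}]
Apply Proposition \ref{enlarge}, with $\cP=\emptyset$, to the orbifold system of $T_1$ and to $T=T_2$. In case (a) take the graph with one vertex and $Q=G$. In case (b) take the quotient graph of groups of $\widehat S=S(\hX,\hQ,\hY)$, with $Q=\hQ$. Then (i)--(iii) follow from Proposition \ref{orb} and \eqref{rank}.

An edge stabilizer of $\widehat S$ is non-trivial and is elliptic in both $T_1$ and $T_2$. It therefore meets every conjugate of $C_1$ and of $C_2$ trivially. Since $Q$ contains conjugates of $C_1$ and $C_2$, Lemma \ref{induced} gives (iv).
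\end{proof}

\begin{proof}[Proof of Corollary \ref{normalizer}]
We may assume that $C_1\leq Q$. By Lemma \ref{induced}, $H$ fixes only one vertex of the tree of Theorem \ref{enclosing}, so $N=N_G(H)$ lies in $Q$. As $H$ acts freely on $T_2$, by \cite[Proposition 8.2]{CZ} the group $N$ has a normal subgroup $K$, contained in an edge stabilizer of $T_2$, with $N/K$ infinite cyclic or infinite dihedral. By hypothesis $K\neq1$. Since $H\cap K=1$, the group $Q$ contains $A=H\times K\cong\Z_p\times\Z_p$.

Let $(Q,Y)$ be the orbifold pair constructed above. If $A$ had infinite index in $Q$, then $H_1(A,\Delta(Y))=[Q/A]^Q=0$ by \eqref{dual} and Lemma \ref{perm}(b). By Lemmas \ref{finite} and \ref{proj}, $A$ would fix a point of $Y$. This is impossible, as the stabilizers are cyclic. So $A$ is open in $Q$.

Let $p>2$. The group $Q$ is hyperbolic in $T_i$ and has no non-abelian free subgroup. By \cite[Theorem 3.18]{RZ1} it maps onto $\Z_p$ with kernel contained in an edge stabilizer of $T_i$. The two kernels meet trivially, so $Q\cong\Z_p\times\Z_p$. A torsion-free orbifold group with $b\geq1$ is free. Hence $b=0$ and $G=Q$.
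\end{proof}

\section{The JSJ decomposition}\label{sec:jsj}

We begin with the case in which every splitting is crossed by another.

\begin{proposition}\label{total}
Let $G$ be a finitely generated group with a non-trivial splitting relative to $\cP$. Suppose that the edge group of every elementary splitting relative to $\cP$ is hyperbolic in some splitting relative to $\cP$. Then $G$ is an orbifold group, and every non-trivial member of $\cP$ is conjugate into a peripheral subgroup.
\end{proposition}

\begin{proof}
All splittings in this proof are relative to $\cP$. By (T1) every elementary splitting is a $\Z_p$-splitting. So by (T4), $G$ is freely indecomposable relative to $\cP$ and has a $\Z_p$-splitting. In particular it has an orbifold system.

There is no infinite strictly ascending chain $Q_1<Q_2<\cdots$ of groups of orbifold systems. Indeed, let $L$ be the closure of the union of such a chain. Every finite quotient of $L$ is an image of some $Q_n$, so $d(L)\leq d(G)$ by \eqref{rank}. Then $\Phi(L)$ is open, so $Q_n\Phi(L)=L$, and hence $Q_n=L$, for large $n$.

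Choose an orbifold system $(X,Q,Y)$ with $Q$ maximal, and let $S$ be its tree. If $Q=G$, then $X=Y$ and we are done by Proposition \ref{orb}. Otherwise $S$ is non-trivial. By (T4) it collapses to an elementary splitting $S_1$, with edge group $Q_y$ for some $y\in Y$. By the hypothesis and (T4), $Q_y$ is hyperbolic in an elementary splitting $T$. By Lemma \ref{exclude} the edge group of $T$ is hyperbolic in $S_1$, and therefore in $S$.

So Proposition \ref{enlarge} applies, and its case (b) contradicts the maximality of $Q$. In case (a), $G$ is a Demushkin group, and the members of $\cP$ are trivial because they fix points of $X\times V(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jsj}]
All splittings of $G$ in this proof are relative to $\cH$. We use the following consequence of Theorem \ref{cofinite}.

\begin{quote}
$(*)$ If $S$ is a universally elliptic splitting and $T$ is any splitting, then $S$ has a refinement which dominates $T$ and whose new edge stabilizers fix edges of $T$.
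\end{quote}

To see this, take one vertex $v$ in each orbit for which $G_v$ is hyperbolic in $T$, and refine at $v$ by a splitting of $G_v$ with the same elliptic subgroups as $T$.

\medskip
\textbf{Existence.} By compactness, a subgroup $K$ is hyperbolic in a splitting $T$ if and only if, for some open normal subgroup $U$, the group $KU$ fixes no vertex of the finite graph $T/U$. There are only countably many pairs $(U,KU)$. So there is a sequence $T_1,T_2,\dots$ of universally elliptic splittings such that a subgroup elliptic in every $T_n$ is elliptic in every universally elliptic splitting.

Let $J_0$ be a point, and let $J_n$ be the refinement of $J_{n-1}$ dominating $T_n$ given by $(*)$. Each $J_n$ is universally elliptic. The inverse limit of the $J_n$ under the collapse maps is a pro-$p$ tree. Each of its edge stabilizers fixes an edge of some $J_n$, its vertex stabilizers are elliptic in all $T_n$, and the members of $\cH$ are elliptic in it by compactness. Theorem \ref{cofinite} turns it into a JSJ decomposition.

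\medskip
\textbf{Flexible vertices.} Let $v$ be a flexible vertex of a JSJ decomposition $J$. Let $\cP$ consist of the incident edge groups and the groups $G_v\cap H^g$ with $H\in\cH$ and $g\in G$. These are universally elliptic. The group $G_v$ is finitely generated and is hyperbolic in some splitting of $G$. So by Theorem \ref{cofinite} it has a non-trivial splitting relative to $\cP$.

Let $R$ be an elementary splitting of $G_v$ relative to $\cP$, with edge group $B$. Refine $J$ at $v$ by $R$; the refinement is relative to $\cH$. By (T3), $G_v$ is hyperbolic in it. So it is not dominated by $J$, and hence is not universally elliptic. Therefore $B$ is hyperbolic in some splitting of $G$. By Theorem \ref{cofinite}, $B$ is hyperbolic in a splitting of $G_v$ relative to $\cP$. Proposition \ref{total} now shows that $v$ is quadratically hanging.

\medskip
\textbf{Statements (i)--(iii).} The refinement in $(*)$ changes $J$ only at flexible vertices, which gives (i).

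For (ii), let $J'$ be another JSJ decomposition and $v$ a flexible vertex of $J$. As $J$ and $J'$ dominate each other, $G_v\leq G_{v'}\leq G_u$ for some vertices $v'$ of $J'$ and $u$ of $J$. The group $G_v$ fixes no edge of $J$, since it is not universally elliptic. Hence $u=v$ and $G_v=G_{v'}$.

In (iii), let $T$ be the $\Z_p$-splitting and $C$ its edge group. The edge stabilizers of $J$ are non-trivial, because $J$ is reduced and $G$ is freely indecomposable. By (T1), no non-trivial subgroup of $C$ is universally elliptic, so these stabilizers act freely on $E(T)$. By Lemma \ref{induced}, $T$ is induced from a $\Z_p$-splitting of a vertex group of $J$. This group is hyperbolic in $T$, so the vertex is flexible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{demushkin}]
By Proposition \ref{total} with $\cP=\emptyset$, the group $G$ is an orbifold group. If it had a peripheral subgroup, then being torsion-free it would be a non-trivial free group. It would then split non-trivially over the trivial subgroup, which is universally elliptic. So $G$ is a Demushkin group.
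\end{proof}

\end{document}
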